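\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A simpler proof of the one-shot Marton inner bound for
classical-quantum broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the one-shot Marton inner bound
of Radhakrishnan, Sen and Warsi for classical-quantum broadcast channels,
with better constants. The decoding measurement is a telescoping sum of
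operator inverses, and its analysis rests on the fact that inversion
reverses the operator order. The mutual covering step follows from
symmetry. The proof needs no rejection sampling, overcounting, likelihood
encoder, variance estimate, convex splitting or Hayashi--Nagaoka
inequality.
\end{abstract}

\section{Introduction}
Alice holds two messages, one for Bob and one for Charlie. She may use a
broadcast channel once: she chooses a letter $x\in\cX$, and Bob and
Charlie receive the two parts of a quantum state $\rho_x^{BC}$. Each must
find his own message by measuring his own part. We ask how long the
messages can be.

\paragraph{Marton bound:}
Throughout, we fix random variables $(U,V)\sim p_{UV}$ on $\cU\times\cV$
and a map $f:\cU\times\cV\to\cX$. Information quantities refer to the state
\[
\rho^{UVBC}=\sum_{u,v}p_{UV}(u,v)\,\ket{u}\bra{u}\otimes\ket{v}\bra{v}
\otimes\rho^{BC}_{f(u,v)}.
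\]
In the asymptotic iid setting, all rates with $R_1<I[U;B]$, $R_2<I[V;C]$
and $R_1+R_2<I[U;B]+I[V;C]-I[U;V]$ are achievable. This is due to
Marton~\cite{marton} for classical outputs and to Savov and
Wilde~\cite{sw} for quantum outputs. Radhakrishnan, Sen and Warsi proved
the following one-shot version, which also completed the justification of
the quantum iid bound. (Codes and the quantities $I_0$ and $I_\infty$ are
defined in Section~\ref{sec:cq}.)

\begin{theorem}[{\cite[Theorem 3]{rsw}}]\label{thm:rsw}
Suppose that $\eps_\infty\le\frac14$, that
$40\tilde\eps+16\eps_0\le\eps$, and that
\begin{align*}
R_1&\le I_0^{\eps_0}[U;B]-5\log\tfrac1{\tilde\eps}-2,\\
R_2&\le I_0^{\eps_0}[V;C]-5\log\tfrac1{\tilde\eps}-2,\\
R_1+R_2&\le I_0^{\eps_0}[U;B]+I_0^{\eps_0}[V;C]
 -I_\infty^{\eps_\infty}[U;V]-11\log\tfrac1{\tilde\eps}-5.
\end{align*}
Then the channel has an $(R_1,R_2,\eps)$-code.
\end{theorem}

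\paragraph{Motivation:}
In the usual form of Marton's scheme~\cite{egvdm}, each message of Bob
owns a \emph{band} of independent samples of $U$, and each message of
Charlie owns a band of samples of $V$. Alice selects a suitable pair
$(u,v)$ from the two relevant bands and sends $f(u,v)$. A classical
receiver can be misled only by samples in the other bands, and these are
independent of Alice's selection. In the standard analysis of the quantum
square-root measurement, the unselected samples in the \emph{correct} band
also contribute to the error, and these are not independent of the
selection.

Much of the work in~\cite{rsw} goes into this dependence. Pairs are
thinned by rejection sampling and then by Markov's inequality, a second
moment argument shows that some pair survives, and the error is summed
over all surviving pairs. This overcounting requires the band sizes to be
tuned from both sides. We use a measurement for which the troublesome
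terms never appear.

\paragraph{Our results:}
We prove Theorem~\ref{thm:rsw} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\eps_0,\eps_\infty\in[0,1)$ and $\delta\in(0,1)$. Suppose that
\begin{align}
R_1&\le I_0^{\eps_0}[U;B]-3\log\tfrac1\delta,\label{eq:r1}\\
R_2&\le I_0^{\eps_0}[V;C]-3\log\tfrac1\delta,\label{eq:r2}\\
R_1+R_2&\le I_0^{\eps_0}[U;B]+I_0^{\eps_0}[V;C]
 -I_\infty^{\eps_\infty}[U;V]-5\log\tfrac1\delta.\label{eq:r12}
\end{align}
Then the channel has an
$\bigl(R_1,R_2,\frac{2\eps_0+7\delta}{1-\eps_\infty}\bigr)$-code.
\end{theorem}

To obtain Theorem~\ref{thm:rsw}, we may assume $\tilde\eps<1$, since
otherwise $\eps>1$ and any code will do. Its hypotheses then imply
\eqref{eq:r1}--\eqref{eq:r12} with $\delta=\tilde\eps$, and the error is
at most
$\frac43(2\eps_0+7\tilde\eps)\le16\eps_0+40\tilde\eps\le\eps$.
The classical and asymptotic bounds of~\cite{rsw} follow as well
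(Sections~\ref{sec:classical} and~\ref{sec:asymptotics}).

\paragraph{Techniques:}
We keep the usual random codebook and make two observations.
\begin{enumerate}
\item[(a)] Let $A_m$ be the sum of the tests attached to the samples in
band $m$. The operators $(\id+(A_1+\dots+A_m)/\delta)^{-1}$ decrease with
$m$, so their successive differences form a measurement. It imitates the
classical rule ``output the first band in which some test accepts''. Its
error bound does not involve the unselected samples of the correct band
(Lemma~\ref{lem:decoder}). So we need not control the distribution of
Alice's selection: she just minimizes a fixed cost function.
\item[(b)] To bound this minimum, add to the array of costs one row and
one column, labelled by a fresh sample of $(U,V)$. If the fresh pair is
cheaper than all the old pairs, then the new row, the new column or the
new cell is a strict winner among its peers. Symmetry makes each of these
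events unlikely (Lemma~\ref{lem:covering}). The three events correspond
to the three rate constraints.
\end{enumerate}
The whole proof consists of Section~\ref{sec:proof} and
Section~\ref{sec:covering}.

\begin{remark}
The receivers in~\cite{rsw} also identify the selected samples within the
bands. This is not part of Theorem~\ref{thm:rsw}, and our receivers
recover only the messages.
\end{remark}

\paragraph{Related work:}
Several later proofs of quantum Marton bounds avoid overcounting. They
show that the codebook and the selection are jointly close in distribution
to a codebook with a planted pair, and then analyse the planted code. For
the first step, Anshu, Jain and Warsi~\cite{ajw} (with entanglement
assistance) and Sen~\cite{sen} use a bipartite convex split lemma. The
simplest argument of this kind that we know uses a likelihood encoder. It
is due to Gouiaa and Padakandla~\cite{gp}, and is worked out for iid
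broadcast channels by Belzig, Ghosal, Salek and Smith~\cite{bgss}. It
needs a variance estimate for a truncated sum of likelihood ratios, a
total variation comparison with the planted law, and the Hayashi--Nagaoka
inequality~\cite{hn}. In our proof the comparison is unnecessary, and the
two observations above replace the other steps. Cheng~\cite{cheng} also
avoids the Hayashi--Nagaoka inequality, but his broadcast bound is for
independent $U$ and $V$.

Some of our ingredients are borrowed. The tests $\Lambda_u$ are those of
Wang and Renner~\cite{wr}, as in~\cite{rsw}. The cost-minimizing encoder,
combined with the independence of the other bands, comes from the
classical proofs of Verd\'u~\cite{verdu} and of Liu, Cuff and
Verd\'u~\cite{lcv}. Bounds like Lemma~\ref{lem:covering} are known: see
\cite{lcv}, and especially Liu, Yassaee and Verd\'u~\cite{lyv}, who obtain
essentially the same three error terms from Chebyshev's inequality and
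sharper bounds from Talagrand's. That one of $n$ exchangeable variables is
the strict minimum with probability at most $1/n$ is folklore. The Poisson
matching lemma of Li and Anantharam~\cite{la}, which gives another route
to the classical bound, is similar in spirit.

Quantum decoding up to the band was achieved by Salek, Hayden and
Hayashi~\cite{shh} using pinching, and Sen~\cite{sen} forms unions of
tests in an enlarged Hilbert space. Other relatives of our measurement are
sequential decoding (see~\cite{wilde}) and the decoder of Beigi and
Tomamichel~\cite{bt}, which is built from an integral of resolvents. To
our knowledge, Lemma~\ref{lem:decoder} and the proof of
Lemma~\ref{lem:covering} are new.

\section{The one-shot bound for classical-quantum channels}\label{sec:cq}
Alphabets are finite and Hilbert spaces are finite dimensional (but see
Remark~\ref{rem:infinite}). Letters of $\cU$ and $\cV$ with probability
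zero are discarded. Logarithms are to base $2$, and
$[t]=\{1,\dots,\lceil t\rceil\}$. The marginals of $\rho_x^{BC}$ are
written $\rho_x^B$ and $\rho_x^C$.

\begin{definition}[Code]
An $(R_1,R_2,\eps)$-code is a map $F:[2^{R_1}]\times[2^{R_2}]\to\cX$
together with POVMs $\{T^B_{m_1}\}$ on $B$ and $\{T^C_{m_2}\}$ on $C$,
such that
\[
p_e(m_1,m_2)=\tr\bigl[(\id-T^B_{m_1}\otimes T^C_{m_2})\,
\rho^{BC}_{F(m_1,m_2)}\bigr]
\]
has average at most $\eps$ over $(m_1,m_2)\in[2^{R_1}]\times[2^{R_2}]$.
\end{definition}

\begin{definition}[Smooth min and max R\'enyi divergences]\label{def:div}
For $\eps\in[0,1)$,
\begin{align*}
I_0^\eps[U;B]&=\sup\bigl\{-\log\tr[\Gamma(\rho^U\otimes\rho^B)]:\
0\preceq\Gamma\preceq\id,\ \tr[\Gamma\rho^{UB}]\ge1-\eps\bigr\},\\
I_\infty^\eps[U;V]&=\inf_{\cG:\ p_{UV}(\cG)\ge1-\eps}\ \sup_{(u,v)\in\cG}
\log\frac{p_{UV}(u,v)}{p_U(u)p_V(v)}.
\end{align*}
\end{definition}

Both optima are finite and attained. In~\cite{rsw} the constraints read
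``$>1-\eps$''. Allowing equality can only increase $I_0$ and decrease
$I_\infty$, so our theorem holds under that convention too.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $I_0^B$, $I_0^C$ and $I_\infty$ for the three information quantities
in~\eqref{eq:r12}. Let $\Gamma$ attain $I_0^B$. Let
$\Lambda^B_u=(\bra{u}\otimes\id)\Gamma(\ket{u}\otimes\id)$ be its diagonal
blocks, and put $\bar\Lambda^B=\E\,\Lambda^B_U$. Then
$0\preceq\Lambda_u^B\preceq\id$, and since $\rho^{UB}$ and
$\rho^U\otimes\rho^B$ are block diagonal,
\begin{equation}\label{eq:tests}
\E\,\tr[\Lambda^B_U\,\rho^B_{f(U,V)}]\ge1-\eps_0,\qquad
\E\,\tr[\bar\Lambda^B\rho^B_{f(U,V)}]\le2^{-I_0^B}.
\end{equation}
Define the positive operators
\[
W^B_u=(1+\delta)\id-\Lambda^B_u+\delta\,2^{I_0^B}\bar\Lambda^B,
\]
and define $\Lambda^C_v$ and $W^C_v$ in the same way for Charlie. The
\emph{cost} of a pair $(u,v)$ is
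\[
c(u,v)=\min\bigl\{1,\ \tr[W^B_u\rho^B_{f(u,v)}]
+\tr[W^C_v\rho^C_{f(u,v)}]\bigr\}.
\]
By~\eqref{eq:tests} and its counterpart for Charlie,
\begin{equation}\label{eq:cost}
\E\,c(U,V)\le2\eps_0+4\delta.
\end{equation}

\paragraph{The random codebook:}
Let $K=\lfloor\delta^22^{I_0^B-R_1}\rfloor$ and
$L=\lfloor\delta^22^{I_0^C-R_2}\rfloor$. The three hypotheses
\eqref{eq:r1}--\eqref{eq:r12} give, respectively,
\begin{equation}\label{eq:sizes}
\frac1{K+1}\le\delta,\qquad\frac1{L+1}\le\delta,\qquad
\frac{2^{I_\infty}}{(K+1)(L+1)}\le\delta.
\end{equation}
In particular $K,L\ge1$. For each $m_1$ draw a band
$U[m_1,1],\dots,U[m_1,K]$ from $p_U$, and for each $m_2$ draw a band
$V[m_2,1],\dots,V[m_2,L]$ from $p_V$, all samples being independent. To
send $(m_1,m_2)$, Alice takes the pair $(u,v)=(U[m_1,k],V[m_2,\ell])$ of
least cost, breaking ties by the order of $(k,\ell)$, and sets
$F(m_1,m_2)=f(u,v)$.

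\paragraph{Decoding:}
Both receivers use the following measurement.

\begin{lemma}\label{lem:decoder}
For any $A_1,\dots,A_M\succeq0$ and $\delta>0$ there is a POVM
$\{T_m\}_{m=1}^M$ such that, for every $m$ and every $\Lambda$ with
$0\preceq\Lambda\preceq\id$ and $\Lambda\preceq A_m$,
\[
\id-T_m\preceq(1+\delta)\id-\Lambda+\frac1\delta\sum_{j<m}A_j.
\]
\end{lemma}

\begin{proof}
Let $Q_m=(\id+\frac1\delta\sum_{j\le m}A_j)^{-1}$. Inversion reverses the
order of positive definite operators, so
$\id=Q_0\succeq Q_1\succeq\dots\succeq Q_M\succeq0$. Hence the operators
$T_m=Q_{m-1}-Q_m$ are positive and sum to $\id-Q_M$. Now
$\id-T_m=Q_m+(\id-Q_{m-1})$, and
\[
Q_m\preceq(\id+\Lambda/\delta)^{-1}\preceq(1+\delta)\id-\Lambda,
\qquad
\id-Q_{m-1}\preceq\frac1\delta\sum_{j<m}A_j.
\]
The first inequality is order reversal again. Each of the other two
compares functions of a single operator: they are the scalar inequalities
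$\frac{\delta}{\delta+x}\le1+\delta-x$ for $0\le x\le1$, and
$1-\frac1{1+x}\le x$ for $x\ge0$. Finally, add $Q_M$ to $T_M$. This
completes the POVM and preserves the bound.
\end{proof}

Bob applies the lemma to $A_m=\sum_k\Lambda^B_{U[m,k]}$, and Charlie
applies it to $A_m=\sum_\ell\Lambda^C_{V[m,\ell]}$.

\paragraph{Probability of error:}
Fix $(m_1,m_2)$, and let $\E'$ denote expectation conditioned on the two
bands of these messages. These bands determine Alice's pair $(u,v)$, and
$\Lambda^B_u$ is one of the summands of Bob's operator $A_{m_1}$. His
earlier bands contain at most $2^{R_1}K\le\delta^22^{I_0^B}$ samples, each
of which still has distribution $p_U$. So Lemma~\ref{lem:decoder}, with
$\Lambda=\Lambda_u^B$, gives
\[
\E'[\id-T^B_{m_1}]\preceq(1+\delta)\id-\Lambda^B_u
+\frac1\delta\cdot\delta^22^{I_0^B}\bar\Lambda^B=W^B_u.
\]
Likewise $\E'[\id-T^C_{m_2}]\preceq W^C_v$. The union bound for the two
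receivers,
\[
\id-T^B_{m_1}\otimes T^C_{m_2}\preceq
(\id-T^B_{m_1})\otimes\id+\id\otimes(\id-T^C_{m_2}),
\]
together with $p_e\le1$, now yields
\[
\E'\,p_e(m_1,m_2)\le c(u,v)=\min_{k,\ell}c(U[m_1,k],V[m_2,\ell]).
\]
We average over the two bands using Lemma~\ref{lem:covering} of
Section~\ref{sec:covering}, with $\gamma=2^{I_\infty}$ and a set $\cG$
attaining $I_\infty$. By \eqref{eq:cost} and~\eqref{eq:sizes},
\begin{align*}
(1-\eps_\infty)\,\E\,p_e(m_1,m_2)
&\le\E\,c(U,V)+\frac1{K+1}+\frac1{L+1}+\frac{2^{I_\infty}}{(K+1)(L+1)}\\
&\le2\eps_0+7\delta.
\end{align*}
This holds for every message pair, so some codebook has average error at
most $(2\eps_0+7\delta)/(1-\eps_\infty)$.\qed

\begin{remark}\label{rem:infinite}
Finiteness was used only to choose optimizers in
Definition~\ref{def:div}. For countable $\cU,\cV$ and separable Hilbert
spaces, run the proof with feasible values within one bit of the three
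optima (or with a large enough finite value, if an $I_0$ is infinite).
The additive constants in Theorem~\ref{thm:rsw} absorb the loss.
\end{remark}

\section{The one-shot bound for classical channels}\label{sec:classical}
For a classical channel $p(y,z\mid x)$, the quantity $I_0^\eps[U;Y]$ is
defined in~\cite{rsw} by restricting $\Gamma$ to indicators of sets, and
the decoders are required to be functions of $y$ and of $z$.

\begin{theorem}\label{thm:classical}
With these conventions, Theorem~\ref{thm:main} holds for classical
channels, with $Y$ and $Z$ in place of $B$ and $C$.
\end{theorem}

\begin{proof}
Put
$\rho_x^{BC}=\sum_{y,z}p(y,z\mid x)\ket{y}\bra{y}\otimes\ket{z}\bra{z}$.
Lifting the restriction on $\Gamma$ can only increase $I_0$, so
Theorem~\ref{thm:main} applies. Its POVMs act as independent randomized
decoders: on receiving $y$, Bob outputs $m$ with probability
$\bra{y}T^B_m\ket{y}$, and similarly for Charlie. Some fixing of their
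random choices does not increase the average error.
\end{proof}

Since $\frac43(2\eps_0+7\tilde\eps)\le8\eps_0+37\tilde\eps$, this contains
the classical bound \cite[Theorem~4]{rsw}.

\section{Existence of cheap codewords}\label{sec:covering}
It remains to prove the mutual covering lemma used in
Section~\ref{sec:proof}.

\begin{lemma}\label{lem:covering}
Let $c:\cU\times\cV\to[0,1]$ and $\gamma>0$. Suppose that
$p_{UV}(u,v)\le\gamma\,p_U(u)p_V(v)$ for all $(u,v)\in\cG$. Let
$U_1,\dots,U_K\sim p_U$ and $V_1,\dots,V_L\sim p_V$ be independent, and
let $\mu=\min_{k\in[K],\,\ell\in[L]}c(U_k,V_\ell)$. Then
\[
p_{UV}(\cG)\,\E\,\mu\le\E\,c(U,V)+\frac1{K+1}+\frac1{L+1}
+\frac{\gamma}{(K+1)(L+1)}.
\]
\end{lemma}

\begin{proof}
Draw $(U_0,V_0)\sim p_{UV}$ independently of the other samples. Form the
array $c_{k\ell}=c(U_k,V_\ell)$, for $0\le k\le K$ and $0\le\ell\le L$,
and consider the events
\begin{align*}
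\cE_1:&\quad c_{0\ell}<\mu\text{ for some }\ell\ge1;\\
\cE_2:&\quad c_{k0}<\mu\text{ for some }k\ge1;\\
\cE_3:&\quad(U_0,V_0)\in\cG\text{ and }c_{00}
\text{ is strictly less than every other entry}.
\end{align*}
Suppose that $(U_0,V_0)\in\cG$ and none of these events occurs. Then all
entries other than $c_{00}$ are at least $\mu$, and one of them is at most
$c_{00}$, so $\mu\le c_{00}$. As $\mu\le1$, in all cases we have
\begin{equation}\label{eq:pointwise}
\mathbf 1\{(U_0,V_0)\in\cG\}\,\mu\le
c_{00}+\mathbf 1\{\cE_1\}+\mathbf 1\{\cE_2\}+\mathbf 1\{\cE_3\}.
\end{equation}

\noindent\textbf{The events $\cE_1$ and $\cE_2$:}
Delete column $0$. The $K+1$ rows that remain are exchangeable, because
$U_0,\dots,U_K$ are iid and independent of $V_1,\dots,V_L$. The event
$\cE_1$ says that row $0$ has a strictly smaller minimum than every other
row. At most one row can have this property, so
$\Pr\{\cE_1\}\le1/(K+1)$. In the same way, $\Pr\{\cE_2\}\le1/(L+1)$.

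\medskip
\noindent\textbf{The event $\cE_3$:}
If $(U_0,V_0)$ were drawn from $p_U\times p_V$ instead, all cells would be
equally likely to hold the strict minimum, and $\cE_3$ would have
probability at most $1/((K+1)(L+1))$. Every outcome in $\cE_3$ has
$(U_0,V_0)\in\cG$, so its true probability is at most $\gamma$ times its
probability in that experiment. Hence
$\Pr\{\cE_3\}\le\gamma/((K+1)(L+1))$.

\medskip
Now take expectations in~\eqref{eq:pointwise}. The left side has mean
$p_{UV}(\cG)\,\E\,\mu$, because $\mu$ is independent of $(U_0,V_0)$.
\end{proof}

\section{Asymptotics}\label{sec:asymptotics}
The passage to asymptotic rates is the same as in~\cite{rsw}. Take a
sequence of channels, with auxiliary variables $(U^n,V^n)$ and maps $f_n$.
Suppose that the real numbers $a,b,g$ satisfy, for every $\eta\in(0,1)$,
\begin{gather*}
\liminf_{n}\tfrac1nI_0^\eta[U^n;B^n]\ge a,\qquad
\liminf_{n}\tfrac1nI_0^\eta[V^n;C^n]\ge b,\\
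\limsup_{n}\tfrac1nI_\infty^\eta[U^n;V^n]\le g.
\end{gather*}
Let $R_1<a$, $R_2<b$ and $R_1+R_2<a+b-g$. For all large $n$,
Theorem~\ref{thm:main} with $\eps_0=\eps_\infty=\delta=\eta$ gives an
$(nR_1,nR_2,\frac{9\eta}{1-\eta})$-code. As $\eta$ is arbitrary,
$(R_1,R_2)$ is achievable.

\paragraph{The iid setting:}
The direct part of the quantum Stein lemma~\cite{hp} says that the first
two conditions hold with $a=I[U;B]$ and $b=I[V;C]$. The weak law of large
numbers gives the third with $g=I[U;V]$. This is the region of Savov and
Wilde.

\paragraph{The non-iid setting:}
As observed in \cite[Section~5]{rsw}, the conditions hold when $a$ and $b$
are the spectral inf mutual information rates and $g$ is the spectral sup
mutual information rate. This gives the information spectrum bound of that
paper.

\end{document}
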